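\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\re}{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Virasoro Structure at the Lattice Level]{Virasoro Structure at the Lattice Level:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hongler, Kyt\"ol\"a and Viklund proved that the lattice local fields of the discrete Gaussian free field and of the critical Ising model, taken modulo null fields, carry Virasoro representations with central charges $1$ and $\frac12$. The generators are built from discrete Laurent modes of the lattice current and the lattice fermion. We give a short, self-contained proof of this theorem.

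All the discrete monomials, integer and half-integer, come from one formula, and their orthogonality is one residue computation. An Ising local field is recorded by its partition function on a large square, as a function of the boundary spins. There a fermion mode is a linear combination of Jordan--Wigner matrices, so the anticommutation relations are immediate. The proof uses no potential theory, no low-temperature expansion and no multiple integrals over lattice contours.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lattice Models and Conformal Field Theory}

The local fields of a two-dimensional conformal field theory form a representation of the Virasoro algebra \cite{BPZ}:
\begin{equation}\label{eq:vir}
[\sL_n,\sL_m]=(n-m)\,\sL_{n+m}+\frac{c}{12}(n^3-n)\,\delta_{n+m,0}.
\end{equation}
Such theories are expected to describe scaling limits of critical lattice models, and one may ask whether \eqref{eq:vir} can be seen before the limit is taken \cite{IT}. Hongler, Kyt\"ol\"a and Viklund \cite{HKV} showed that it can, for the discrete Gaussian free field (dGFF) and for the critical Ising model. They integrate the lattice current or fermion against discrete monomials $z^{[p]}$, check that the resulting modes satisfy the continuum relations exactly, and apply the Sugawara construction.

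\subsection{Earlier Work}

The proof in \cite{HKV} has two long parts. The first constructs the monomials. For half-integer exponents it relies on discrete harmonic measure and on convergence results from \cite{CHI,GHP}, and the residue formula is then checked case by case. The second part concerns the fermion. It treats the exchange of defect lines, proves discrete holomorphicity and locates the singularities through the low-temperature expansion, and obtains the anticommutation relations by deforming double and quadruple contour integrals.

Later papers apply the same scheme to symplectic fermions \cite{Ada,AR} and identify the local fields of the gradient of the dGFF with a Fock space \cite{ABK}. We know of no other proof of the Ising case.

\subsection{Strategy}

We keep the plan of \cite{HKV} and replace both long parts.

\subsubsection{Monomials}
Hankel's formula writes $z^p$ as an integral of $e^{2\lambda z}\lambda^{-p-1}$. We replace the exponential by the discrete exponential of Ferrand \cite{Fer,Mer}. Integrals of this kind were used by Kenyon \cite{Ken} for the Cauchy kernel and by Dub\'edat \cite{Dub} for multivalued functions. Chelkak, Izyurov and Mahfouf \cite{CIM} used them to simplify the analysis of Ising spinors. What we add is a factor $(1-\lambda^4)^{n}$, with $n$ the largest integer below $p/2$. It makes high powers vanish near the origin, and it makes the residue formula exact.

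\subsubsection{Modes}
We represent the modes by operators whose relations are evident. For the dGFF, Gaussian integration by parts turns a mode into a first order differential operator. For the Ising model, we use Jordan--Wigner matrices acting on the boundary spins of a square. The only thing left to prove is that the modes are compatible with enlarging the square, and this is checked one plaquette at a time. The check is a local form of Kaufman's observation \cite{Kau} that the transfer matrix acts linearly on these matrices. For the row-to-row transfer matrix, Hongler, Kyt\"ol\"a and Zahabi \cite{HKZ} identified that action with discrete analytic continuation.

\subsection{Main Result}

Let $\F_{\mathcal G}$ and $\F_{\mathcal I}$ be the spaces of lattice local fields modulo null fields of the dGFF and of the critical Ising model. The second is the direct sum of an even and an odd part under the global spin flip. The current $J$, the fermion $\psi$, the contour integrals and the normal ordering are defined in Sections \ref{sec:dca}--\ref{sec:vir}.

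\begin{thm}[{\cite[Theorems 4.10 and 4.24]{HKV}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item The modes $\sJ_k=\frac1{2\pi i}\oint z^{[k]}J\,\dd z$, $k\in\Z$, are well defined on $\F_{\mathcal G}$. The operators
\[
\sL_n=\frac12\sum_k\no{\sJ_{n-k}\sJ_k}
\]
satisfy \eqref{eq:vir} with $c=1$.
\item Products of two modes $\Psi_k=\frac1{2\pi i}\oint z^{[k-1/2]}\psi\,\dd z$ are well defined on $\F_{\mathcal I}$, with indices in $\Z+\frac12$ on the even part and in $\Z$ on the odd part. Put $h=0$ on the even part and $h=\frac1{16}$ on the odd part. The operators
\[
\sL_n=\frac12\sum_k k\,\no{\Psi_{n-k}\Psi_k}+h\,\delta_{n,0}
\]
satisfy \eqref{eq:vir} with $c=\frac12$.
\end{enumerate}
In both cases only finitely many terms of the sum act nontrivially on a given field.
\end{thm}

The proof uses no result of \cite{HKV} or of the other papers cited above.

\subsection{Organization of the Paper}

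Section \ref{sec:dca} sets up discrete complex analysis and states the properties of the monomials. Section \ref{sec:models} introduces the two models and states the key property of the fermion. Section \ref{sec:vir} deduces Theorem \ref{thm:main}. The two postponed statements are proved in Sections \ref{sec:dcaproofs} and \ref{sec:fermproofs}. Section \ref{sec:compare}, which is not part of the proof, matches our definitions with those of \cite{HKV}.

\section{Discrete Complex Analysis}\label{sec:dca}

\subsection{Lattices and Contours}

Call a vertex $a+ib$ of $\Z+i\Z$ \emph{primal} if $a+b$ is even, and \emph{dual} otherwise. Our models live on the primal vertices, with $x\sim y$ when $x-y\in\{\pm1\pm i\}$. This graph is the square lattice turned by $45$ degrees. A \emph{plaquette} is a unit square of $\Z+i\Z$. One of its diagonals is a primal edge, and each primal edge arises in this way once.

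Write $\|a+ib\|=\max(|a|,|b|)$. For an integer $R\ge2$, let $Q_R$ be the square $\|z-1\|\le R$, whose four corners are dual vertices. Its boundary $\gamma_R$, run counterclockwise from the lower left corner, visits vertices
\[
u_0,\ v_1,\ u_1,\ \dots,\ v_N,\ u_N=u_0,\qquad N=4R,
\]
where the $u_k$ are dual and the $v_k$ are primal.

We allow functions to depend on the choice of $\arg z$. A function has \emph{monodromy} $\pm1$ if it is multiplied by $\pm1$ when $\arg z$ increases by $2\pi$. Along $\gamma_R$ we use the continuous branch that starts with $\arg u_0\in(-\pi,-\frac\pi2)$.

\subsection{Discrete Holomorphicity and Integration}

A function $f$ on vertices is \emph{holomorphic} at the plaquette with lower left corner $z$ if
\begin{equation}\label{eq:CR}
f(z+i)-f(z+1)=i\big(f(z+1+i)-f(z)\big).
\end{equation}
It is \emph{holomorphic near infinity} if this holds at all plaquettes outside some $Q_R$.

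For a unit step $c$ from $z$ to $z'$, put
\[
f(c)=\tfrac12\big(f(z)+f(z')\big),\qquad \dd f(c)=f(z')-f(z).
\]
The integrals $\int fg\,\dd z$ and $\int g\,\dd f$ along a path are the sums of $f(c)g(c)\,\dd z(c)$ and $g(c)\,\dd f(c)$ over its steps. Equation \eqref{eq:CR} says that $\oint f\,\dd z=0$ around the plaquette.

On one plaquette, the solutions of \eqref{eq:CR} are spanned by $1$, $z$ and the function equal to $1$ at primal and $-1$ at dual vertices. The last one averages to zero on each side. Hence the values of a solution on the left, top, right and bottom sides have the form
\begin{equation}\label{eq:affine}
A-B,\qquad A+iB,\qquad A+B,\qquad A-iB.
\end{equation}

At primal vertices let $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. Let $\partial_{\mathrm n}f(v_k)$ be the same sum at $x=v_k$, restricted to $y\notin Q_R$. Green's formula reads
\begin{equation}\label{eq:green}
B_R(f,g):=\sum_{k=1}^N(f\,\partial_{\mathrm n}g-g\,\partial_{\mathrm n}f)(v_k)
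=\sum_{x\in Q_R\text{ primal}}(f\Delta g-g\Delta f)(x).
\end{equation}
Let $f,g$ be single-valued and holomorphic near infinity, and let $R$ be large. Adding \eqref{eq:CR} over the four plaquettes at a distant primal vertex gives $\Delta f=0$ there. Adding it over the two plaquettes at $v_k$ outside $Q_R$ gives the first identity in
\begin{equation}\label{eq:normal}
f(u_k)-f(u_{k-1})=i\,\partial_{\mathrm n}f(v_k),\qquad
\oint_{\gamma_R}g\,\dd f=\frac i2\,B_R(g,f).
\end{equation}
The second follows from the first, since $\oint g\,\dd f=\frac12\sum\big(g(z)f(z')-g(z')f(z)\big)$, summed over the steps $z\to z'$.

\subsection{Discrete Monomials}

\begin{prop}\label{prop:mono}
There are functions $z^{[p]}$, $p\in\frac12\Z$, given by \eqref{eq:def} and defined outside a bounded set (everywhere if $p>0$), with the following properties.
\begin{enumerate}
\item The function $z^{[p]}$ is holomorphic near infinity, and $(e^{i\pi/2}z)^{[p]}=e^{i\pi p/2}z^{[p]}$. In particular its monodromy is $(-1)^{2p}$.
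\item If $p>0$, it is holomorphic at every plaquette and vanishes for $\|z\|<p/2$.
\item If $p+q\in\Z$ and $R$ is large, then
\[
\frac1{2\pi i}\oint_{\gamma_R}z^{[p]}z^{[q]}\,\dd z=\delta_{p+q,-1},\qquad
\frac1{2\pi i}\oint_{\gamma_R}z^{[q]}\,\dd z^{[p]}=p\,\delta_{p+q,0}.
\]
\item We have $z^{[p]}/z^p\to1$ as $z\to\infty$.
\end{enumerate}
\end{prop}

The proof is in Section \ref{sec:dcaproofs}. Property (4) justifies the name, but is not needed for the commutation relations.

\section{Gaussian Free Field and Ising Model}\label{sec:models}

\subsection{Lattice Local Fields}

Each model assigns to a finite set $\Omega$ of primal vertices, with a boundary condition, a random function $\phi$. We use the notions of \cite{GHP,HKV}. A local field is a translation invariant rule, so we identify it with its value at the origin.

\begin{defn}
A \emph{local field} is a complex polynomial $\cO$ in finitely many of the variables $\phi(x)$. It is \emph{null} if there is $\rho$ such that
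\[
\mathbb E_\Omega\big[\cO\,\phi(x_1)\cdots\phi(x_n)\big]=0
\]
for every $\Omega$ containing all primal vertices within distance $\rho$ of the origin, every boundary condition, every $n\ge0$ and all $x_j$ with $|x_j|\ge\rho$. We write $\equiv$ for equality modulo null fields.
\end{defn}

\subsection{Discrete Gaussian Free Field}

The dGFF $\varphi$ vanishes outside $\Omega$ and has density proportional to $\exp\big(-\frac1{8\pi}\sum_{x\sim y}(\varphi(x)-\varphi(y))^2\big)$. Another constant in place of $\frac1{8\pi}$ would only rescale $\varphi$. Integration by parts in the variable $\varphi(x)$ shows that, for every local field $\cO$,
\begin{equation}\label{eq:ibp}
\Delta\varphi(x)\,\cO\equiv-4\pi\,\frac{\partial\cO}{\partial\varphi(x)}.
\end{equation}

In the continuum, the current $J=i\partial\varphi$ satisfies $J\,\dd z=\frac i2\dd\varphi-\frac12\partial_{\mathrm n}\varphi\,|\dd z|$ along a counterclockwise contour. On the lattice, with $v_{N+1}=v_1$, its integral is accordingly
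\begin{equation}\label{eq:current}
\oint_{\gamma_R}fJ\,\dd z=\sum_{k=1}^N\Big(\frac i2f(u_k)\big(\varphi(v_{k+1})-\varphi(v_k)\big)-\frac12f(v_k)\,\partial_{\mathrm n}\varphi(v_k)\Big).
\end{equation}
If $f$ is single-valued and holomorphic near infinity and $R$ is large, summation by parts and \eqref{eq:normal} show that this equals $-\frac12B_R(f,\varphi)$.

\subsection{Ising Model}

The spins $\sigma_x$ take values $\pm1$ in $\Omega$ and prescribed values in $\{-1,0,1\}$ outside. The probability of a configuration is proportional to $\exp(\beta\sum_{x\sim y}\sigma_x\sigma_y)$, where the sum is over edges meeting $\Omega$ and $\beta=\frac12\ln(1+\sqrt2)$. Up to a constant, an edge has weight $1+t\sigma_x\sigma_y$, where
\[
t=\tanh\beta=\sqrt2-1,\qquad 1-t=t(1+t).
\]
Since $\sigma_x^2\equiv1$, we regard local fields as functions of finitely many spins $\pm1$. A function has \emph{parity} $\epsilon=\pm1$ if flipping all spins multiplies it by $\epsilon$.

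\subsubsection{Boundary States}
A single fermion drags a disorder line behind it, so we consider two sectors $s=\pm1$. Let $W_R^s$ be the product of the weights of the primal edges in $Q_R$, with $t$ replaced by $st$ on the edges that cross the ray $1-(1+i)\R_+$. This ray leaves $Q_R$ at $u_0$.

Let $V_R$ be the space of functions of the boundary spins $\sigma_k:=\sigma_{v_k}$, $1\le k\le N$. For a local field $\cO$ depending only on spins in $Q_R$, put
\[
Z_R^s[\cO]=\sum_{\text{spins strictly inside }Q_R}\cO\,W_R^s\ \in V_R.
\]
Then
\begin{equation}\label{eq:transfer}
Z_{R+1}^s[\cO]=T_R^s\,Z_R^s[\cO],
\end{equation}
where $T_R^s\colon V_R\to V_{R+1}$ multiplies by the weights of the plaquettes between $\gamma_R$ and $\gamma_{R+1}$, and sums over the spins on $\gamma_R$.

\begin{lem}\label{lem:null}
A local field $\cO$ is null if and only if $Z_R^+[\cO]=0$ for all large $R$.
\end{lem}

\begin{proof}
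Let $\Omega$ contain the primal vertices of $Q_R$. Whatever the boundary condition, the conditional expectation of $\cO$ given all spins except those strictly inside $Q_R$ is $Z_R^+[\cO]/Z_R^+[1]$. If this vanishes, $\cO$ is null. Conversely, let $\cO$ be null and $R$ large. Each configuration on $\gamma_R$ has positive probability, and its indicator is a polynomial in distant spins. Testing $\cO$ against these indicators gives $Z_R^+[\cO]=0$.
\end{proof}

Let $\F^{s,\epsilon}$ be the space of local fields of parity $\epsilon$, modulo those with $Z_R^s[\cO]=0$ for all large $R$. The maps $Z^s_R$ preserve parity, so the lemma gives
\[
\F_{\mathcal I}=\F^{+,+}\oplus\F^{+,-}.
\]

\subsubsection{Lattice Fermion}
Let $X_k$ be the operator that flips $\sigma_k$. For $0\le k\le N$, the Kadanoff--Ceva disorder variable \cite{KC} at $u_k$, acting in sector $s$, is the local field
\[
\mu_k=\frac{X_1\cdots X_kW_R^s}{W_R^{-s}}.
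\]
It reverses the couplings along a line that follows the ray towards $u_0$ and then runs just inside $\gamma_R$ to $u_k$.

Let $c_1,\dots,c_{2N}$ be the steps of $\gamma_R$, and $\theta_j\in\{0,\frac\pi2,\pi,\frac{3\pi}2\}$ their directions. If $c_j$ has primal endpoint $v$ and dual endpoint $u_k$, the \emph{fermion} at $c_j$ is
\[
\psi(c_j)=\sqrt{\pi i}\,(v-u_k)^{-1/2}\,\sigma_v\,\mu_k.
\]
The branch is fixed by following the disorder line: $\arg(v-u_k)$ is $\theta_j$ for odd $j$ and $\theta_j-\pi$ for even $j$. For a local field $\cO$ depending only on spins strictly inside $Q_R$, define the local field
\begin{equation}\label{eq:fermmode}
\Psi_R(f)\cO=\frac1{2\pi i}\oint_{\gamma_R}f\psi\,\dd z\cdot\cO
=\frac1{2\pi i}\sum_jf(c_j)\psi(c_j)\,\dd z(c_j)\,\cO.
\end{equation}

On $V_R$ consider the Jordan--Wigner operators and their combination
\begin{equation}\label{eq:JW}
\chi_{2k-1}=\sigma_kX_1\cdots X_{k-1},\qquad
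\chi_{2k}=i\sigma_kX_1\cdots X_k,\qquad
\chi_R(f)=\sum_{j=1}^{2N}e^{i\theta_j/2}f(c_j)\,\chi_j.
\end{equation}
The flips $X_k$ commute with multiplication by $\cO$ and with the sum over interior spins. So the definitions give at once
\begin{equation}\label{eq:state}
Z_R^{-s}[\Psi_R(f)\cO]=\kappa\,\chi_R(f)\,Z_R^s[\cO],\qquad \kappa=\frac{\sqrt{\pi i}}{2\pi i}.
\end{equation}
Since $X_k$ anticommutes with $\sigma_k$ and commutes with the other spins, $\{\chi_j,\chi_\ell\}=2\delta_{j,\ell}$. As $e^{i\theta_j}=\dd z(c_j)$, it follows that
\begin{equation}\label{eq:clifford}
\{\kappa\chi_R(f),\kappa\chi_R(g)\}=\frac1{2\pi i}\oint_{\gamma_R}fg\,\dd z.
\end{equation}

The next statement is the only place where criticality is used.

\begin{prop}\label{prop:intertwine}
Let $f$ have monodromy $s\epsilon$ and be holomorphic at the plaquettes between $\gamma_R$ and $\gamma_{R+1}$. If $F\in V_R$ has parity $\epsilon$, then
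\[
\chi_{R+1}(f)\,T_R^sF=T_R^{-s}\,\chi_R(f)F.
\]
\end{prop}

The proof is in Section \ref{sec:fermproofs}.

\section{Virasoro Algebra at the Lattice Level}\label{sec:vir}

Call a family of operators $(a_k)$ \emph{truncated} if each vector is annihilated by $a_k$ for all large $k$.

\subsection{Current Modes}

\begin{prop}\label{prop:boson}
For a local field $\cO$ of the dGFF and $k\in\Z$, the class of $\frac1{2\pi i}\oint_{\gamma_R}z^{[k]}J\,\dd z\cdot\cO$ is independent of large $R$ and depends only on the class of $\cO$. The resulting operators $\sJ_k$ on $\F_{\mathcal G}$ are truncated and satisfy $[\sJ_k,\sJ_\ell]=k\,\delta_{k+\ell,0}$.
\end{prop}

\begin{proof}
Let $f=z^{[k]}$, extended arbitrarily to the vertices where it is undefined. Then $\Delta f$ has finite support. By \eqref{eq:green} and \eqref{eq:ibp}, for large $R$,
\[
\frac1{2\pi i}\oint_{\gamma_R}fJ\,\dd z\cdot\cO=\frac i{4\pi}B_R(f,\varphi)\,\cO\equiv D_f\cO,
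\quad
D_f=-i\sum_x\Big(f(x)\frac{\partial}{\partial\varphi(x)}+\frac{\Delta f(x)}{4\pi}\varphi(x)\Big).
\]
The right side does not involve $R$. If $\cO$ is null, then so is the left side for large $R$, because it is $\cO$ times a linear combination of distant values of $\varphi$. Thus $D_f$ descends to $\F_{\mathcal G}$. For $g=z^{[\ell]}$, equations \eqref{eq:green}, \eqref{eq:normal} and Proposition \ref{prop:mono}(3) give
\[
[D_f,D_g]=\frac1{4\pi}\sum_x(g\Delta f-f\Delta g)(x)=\frac1{2\pi i}\oint_{\gamma_R}g\,\dd f=k\,\delta_{k+\ell,0}.
\]
For large $k$, Proposition \ref{prop:mono}(2) shows that $\Delta f=0$ everywhere and that $f$ vanishes at the variables of $\cO$. Then $D_f\cO=0$.
\end{proof}

\subsection{Fermion Modes}

Take $k\in\Z+\frac12$ if $s\epsilon=1$, and $k\in\Z$ if $s\epsilon=-1$. Then $z^{[k-1/2]}$ has monodromy $s\epsilon$.

\begin{prop}\label{prop:fermion}
The map $\cO\mapsto\Psi_R(z^{[k-1/2]})\cO$, for large $R$, induces an operator $\Psi_k\colon\F^{s,\epsilon}\to\F^{-s,-\epsilon}$ independent of $R$. On $\F^{s,\epsilon}\oplus\F^{-s,-\epsilon}$ these operators are truncated and satisfy $\{\Psi_k,\Psi_\ell\}=\delta_{k+\ell,0}$.
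\end{prop}

\begin{proof}
Let $f=z^{[k-1/2]}$ and let $\cO$ have parity $\epsilon$. Choose $R$ so that the spins of $\cO$ are strictly inside $Q_R$ and $f$ is holomorphic outside $Q_R$. The field $\Psi_R(f)\cO$ has parity $-\epsilon$. By \eqref{eq:state}, \eqref{eq:transfer} and Proposition \ref{prop:intertwine},
\[
Z_{R'}^{-s}[\Psi_R(f)\cO]=\kappa\,\chi_{R'}(f)\,Z_{R'}^s[\cO]\qquad\text{for all }R'\ge R.
\]
Hence the class of $\Psi_R(f)\cO$ depends neither on $R$ nor on the representative $\cO$. Applying this formula twice and using \eqref{eq:clifford}, we get
\[
\{\Psi_k,\Psi_\ell\}=\frac1{2\pi i}\oint_{\gamma_{R'}}z^{[k-1/2]}z^{[\ell-1/2]}\,\dd z=\delta_{k+\ell,0}
\]
by Proposition \ref{prop:mono}(3). By Proposition \ref{prop:mono}(2), for a given $\cO$ one $R$ serves for all $k>\frac12$, and $f$ vanishes on $\gamma_R$ when $k$ is large. This gives the truncation.
\end{proof}

\subsection{Virasoro Modes}

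What remains is the classical Sugawara computation (see \cite{KR}), which we do once for all three cases. Let $(a_k)$ be a truncated family of one of the following types:
\begin{itemize}
\item[(B)] $[a_k,a_\ell]=k\,\delta_{k+\ell,0}$, with indices in $\Z$. Put $\vartheta_k=\max(k,0)$, $b_k=1$, $\alpha=0$.
\item[(F)] $\{a_k,a_\ell\}=\delta_{k+\ell,0}$, with indices in $\Z+\frac12$ or in $\Z$. Put $\vartheta_k=\frac12(1+\operatorname{sgn}k)$, $b_k=k$, $\alpha=\frac12$.
\end{itemize}
The normal ordered product $\no{a_ka_\ell}=a_ka_\ell-\vartheta_k\delta_{k+\ell,0}$ is symmetric in case (B) and antisymmetric in case (F). So $\no{a_{n-k}a_k}$ annihilates a given vector for all but finitely many $k$. Let $h=\frac1{16}$ in case (F) with integer indices, and $h=0$ otherwise.

\begin{lem}\label{lem:sugawara}
The operators $\sL_n=\frac12\sum_kb_k\no{a_{n-k}a_k}+h\,\delta_{n,0}$ satisfy \eqref{eq:vir}, with $c=1$ in case \textup{(B)} and $c=\frac12$ in case \textup{(F)}.
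\end{lem}

\begin{proof}
By antisymmetry we may assume $n\ge0$. The relations give $[\sL_n,a_k]=-(k+\alpha n)a_{n+k}$. Therefore
\begin{align*}
[\sL_n,\no{a_{m-k}a_k}]={}&-(m-k+\alpha n)\no{a_{n+m-k}a_k}-(k+\alpha n)\no{a_{m-k}a_{n+k}}\\
&+\delta_{n+m,0}\big((n+k-\alpha n)\vartheta_{-k}-(k+\alpha n)\vartheta_{-n-k}\big).
\end{align*}
Multiply by $b_k/2$, sum over $k$, and shift $k$ by $n$ in the second term. The coefficient of $\no{a_{n+m-k}a_k}$ becomes $\frac12(n-m)$ in case (B), and $\frac12(n-m)k-\frac14n^2$ in case (F). In case (F), $\sum_k\no{a_{n+m-k}a_k}=0$ by antisymmetry. So in both cases
\[
[\sL_n,\sL_m]=(n-m)\sL_{n+m}+(C_n-2nh)\,\delta_{n+m,0},
\]
where $C_n$ collects the scalar terms. With $j=-k$,
\[
\text{(B)}\quad C_n=\frac12\sum_{0\le j\le n}j(n-j),\qquad
\text{(F)}\quad C_n=\frac12\sum_{0\le j\le n}j\Big(j-\frac n2\Big)(\vartheta_j-\vartheta_{j-n}).
\]
The first equals $\frac{n^3-n}{12}$. The second equals $\frac{n^3-n}{24}$ for half-integer $j$. For integer $j$ the endpoints have weight $\frac12$, and it equals $\frac{n^3+2n}{24}=\frac{n^3-n}{24}+2nh$.
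\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:sugawara} to the families of Propositions \ref{prop:boson} and \ref{prop:fermion}. In the Ising case, products of two modes preserve each $\F^{s,\epsilon}$. Hence the $\sL_n$ restrict to $\F^{+,+}$ and $\F^{+,-}$, the even and odd parts of $\F_{\mathcal I}$.
\end{proof}

\section{Discrete Complex Analysis Proofs}\label{sec:dcaproofs}

\subsection{Construction of the Monomials}

The discrete exponential is
\[
e_\lambda(a+ib)=\Big(\frac{1+\lambda}{1-\lambda}\Big)^a\Big(\frac{1+i\lambda}{1-i\lambda}\Big)^b.
\]
A step $c$ from $z$ to $z+\nu$ multiplies it by $\frac{1+\lambda\nu}{1-\lambda\nu}$, so that $e_\lambda(c)=e_\lambda(z)/(1-\lambda\nu)$. It follows that
\begin{equation}\label{eq:exp}
\dd e_\lambda(c)=2\lambda\,e_\lambda(c)\,\dd z(c),\qquad
\dd(e_\lambda e_\xi)(c)=2(\lambda+\xi)\,e_\lambda(c)e_\xi(c)\,\dd z(c).
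\end{equation}
Summing the first identity around a plaquette shows that $e_\lambda$ is holomorphic. Also $e_\lambda e_{-\lambda}=1$ and $e_\lambda(iz)=e_{i\lambda}(z)$. As a function of $\lambda$, $e_\lambda(z)$ is rational and regular at $0$ and $\infty$. At a fourth root of unity $\zeta$ it has a pole of order $\re(\zeta z)$, a negative order meaning a zero, and it has no other poles.

Regard $\zeta_k=e^{-i\pi k/2}$, $k\in\Z$, as distinct points of the Riemann surface of $\log\lambda$. For $n\in\Z$ and real $p$ other than a negative integer, put
\[
w_{p,n}(\lambda)=2^{-p}\,\Gamma(p+1)\,\lambda^{-p-1}(1-\lambda^4)^n,\qquad
f_k(z)=-\Res_{\lambda=\zeta_k}e_\lambda(z)\,w_{p,n}(\lambda).
\]
Each $f_k$ is single-valued and holomorphic on the whole lattice, and
\begin{equation}\label{eq:support}
f_k(z)=0\quad\text{if }\re(\zeta_kz)\le n.
\end{equation}
For $|z|\ge-n$ define
\begin{equation}\label{eq:M}
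M_{p,n}(z)=\sum_{k=j-1}^{j+2}f_k(z)\qquad\text{when }\frac{j\pi}2\le\arg z\le\frac{(j+1)\pi}2.
\end{equation}
On the half-axis $\arg z=j\pi/2$ the two prescriptions differ by $f_{j+2}-f_{j-2}$. This vanishes there by \eqref{eq:support}, so the definition is consistent.

If $p$ is a negative integer and $4n<p$, then $e_\lambda(z)\lambda^{-p-1}(1-\lambda^4)^n$ is rational, regular at $0$, and $O(\lambda^{-2})$ at infinity. Its four residues add up to zero, which cancels the simple pole of $\Gamma(p+1)$. So $M_{p,n}(z)$ extends continuously to such $p$. Finally, we set
\begin{equation}\label{eq:def}
z^{[p]}=M_{p,n_p}(z),\qquad\text{where }n_p\in\Z,\quad\frac p2-1\le n_p<\frac p2.
\end{equation}
For $p<0$ we do have $4n_p<p$.

\begin{proof}[Proof of Proposition \ref{prop:mono}(1) and (2)]
Every plaquette lies in a closed quadrant, so $M_{p,n}$ is holomorphic wherever it is defined. The substitution $\lambda\mapsto e^{i\pi/2}\lambda$ gives $f_{k+1}(iz)=e^{i\pi p/2}f_k(z)$, which is the rotation symmetry. Both facts pass to the limit in $p$. If $p>0$, then $n_p\ge0$. So $z^{[p]}$ is defined everywhere, and by \eqref{eq:support} it vanishes for $\|z\|\le n_p$.
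\end{proof}

\subsection{Contour Integrals}

\begin{lem}\label{lem:residue}
Let $p,q\in\R\setminus\Z$ with $d:=p+q+1\in\Z$, and let $n,m\in\Z$. Assume that $n+m\ge0$ if $d\ge4$, and that $4(n+m)<d$ if $d\le0$. Then, for all $R$ beyond a threshold depending only on $n$ and $m$,
\[
\frac1{2\pi i}\oint_{\gamma_R}M_{p,n}M_{q,m}\,\dd z=\delta_{d,0}.
\]
\end{lem}

\begin{proof}
Write $w=w_{p,n}$ and $\tilde w=w_{q,m}$, and put
\[
H_{k,\ell}(z)=\Res_{\xi=\zeta_\ell}\ \Res_{\lambda=\zeta_k}\frac{e_\lambda(z)w(\lambda)\,e_\xi(z)\tilde w(\xi)}{2(\lambda+\xi)},
\qquad H_j=\sum_{k,\ell=j-1}^{j+2}H_{k,\ell}.
\]
By \eqref{eq:exp}, $\dd H_j=M_{p,n}M_{q,m}\,\dd z$ in the $j$th quadrant. Since $p+q\in\Z$, we have $H_{j+4}=H_j$. Let $z_j$ be the vertex of $\gamma_R$ on the half-axis $\arg z=j\pi/2$. The integral telescopes to
\[
\oint_{\gamma_R}M_{p,n}M_{q,m}\,\dd z=\sum_{j=0}^3(H_{j-1}-H_j)(z_j).
\]

Only terms $H_{k,\ell}$ with an index equal to $j\pm2$ appear in $H_{j-1}-H_j$. For large $R$, the functions $U(\lambda)=e_\lambda(z_j)w(\lambda)$ and $\tilde U(\xi)=e_\xi(z_j)\tilde w(\xi)$ are regular at $\zeta_{j\pm2}$. So $H_{k,\ell}(z_j)=0$ if $k=j\pm2$. It also vanishes if $\ell=j\pm2$ and $k=j\pm1$, because then $\lambda+\xi\ne0$. The two terms with $k=j$ and $\ell=j\pm2$ remain.

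In these terms, the inner residue of $U(\lambda)/(\lambda+\xi)$ is minus the principal part of $U$ at $\zeta_j$, evaluated at $-\xi$. Since $\tilde U$ is regular at $\zeta_\ell$, we may replace this principal part by $U$ itself. Substituting $\xi=e^{\mp i\pi}\lambda$ and using $e_\lambda e_{-\lambda}=1$, we find
\[
H_{j,j\pm2}(z_j)=\frac12\Res_{\lambda=\zeta_j}w(\lambda)\tilde w(e^{\mp i\pi}\lambda)
=-\frac12e^{\pm i\pi q}\Res_{\zeta_j}w\tilde w.
\]
Thus $(H_{j-1}-H_j)(z_j)=i\sin(\pi q)\Res_{\zeta_j}w\tilde w$, and the integral equals
\[
i\sin(\pi q)\,2^{1-d}\,\Gamma(p+1)\Gamma(q+1)\,S,\qquad
S=\sum_{\zeta^4=1}\Res_{\lambda=\zeta}\lambda^{-d-1}(1-\lambda^4)^{n+m}.
\]

The substitution $\lambda\mapsto i\lambda$ shows that $S=0$ unless $4$ divides $d$. If $d\ge4$, there are no poles at the roots of unity, so $S=0$. If $d\le0$, the function is $O(\lambda^{-2})$ at infinity, so $S$ is minus its residue at $0$. In all cases $S=-\delta_{d,0}$. When $d=0$, we have $\Gamma(p+1)\Gamma(q+1)=-\pi/\sin(\pi q)$, and the integral is $2\pi i$.
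\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mono}(3)]
Fix $n=n_p$ and $m=n_q$. By continuity, it suffices to prove the two formulas for $M_{p',n}$ and $M_{q',m}$, where $p'=p+\tau$, $q'=q-\tau$ and $\tau\ne0$ is small. By \eqref{eq:exp}, $\dd M_{p',n}=p'M_{p'-1,n}\,\dd z$. So both formulas are instances of Lemma \ref{lem:residue}, with $d=p+q+1$ and $d=p+q$ respectively. In either case \eqref{eq:def} gives $\frac{d-5}2\le n+m<\frac d2$, which implies the hypotheses of the lemma.
\end{proof}

\subsection{Asymptotics}

\begin{proof}[Proof of Proposition \ref{prop:mono}(4)]
By symmetry we may take $0\le\arg z\le\frac\pi2$. Write $n=n_p$, and suppose first that $p$ is not a negative integer. By the residue theorem,
\[
z^{[p]}=\frac1{2\pi i}\int e_\lambda(z)\,w_{p,n}(\lambda)\,\dd\lambda,
\]
taken clockwise around the slit annulus $|z|^{-1}<|\lambda|<|z|$, $-\frac{5\pi}4<\arg\lambda<\frac{3\pi}4$. On the two circles, $e_\lambda(z)$ is bounded uniformly in $z$. On the slit, with $r=|\lambda|$ and $z=a+ib$,
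\[
|e_\lambda(z)|=\Big(\frac{1-\sqrt2\,r+r^2}{1+\sqrt2\,r+r^2}\Big)^{(a+b)/2}\le\exp\big(-\tfrac12|z|\min(r,r^{-1})\big).
\]
So the part of the contour with $|\lambda|\ge1$ contributes $O(|z|^{4n-p})$. This is $o(|z|^p)$, because $2n<p$. On the rest, substitute $\lambda=\xi/|z|$ and note that $e_{\xi/|z|}(z)-e^{2\xi z/|z|}\to0$. By dominated convergence and Hankel's formula for $1/\Gamma(p+1)$, this part is $z^p(1+o(1))$.

If $p<0$, we may instead send the two radii to $0$ and $\infty$. This gives
\begin{equation}\label{eq:ray}
M_{p,n}(z)=\frac{2^{-p}}{\Gamma(-p)}\int_0^{e^{-i\pi/4}\infty}e_{-\lambda}(z)\,\lambda^{-p-1}(1-\lambda^4)^n\,\dd\lambda.
\end{equation}
By continuity, \eqref{eq:ray} also holds at negative integers $p$. The same estimates then apply, with Euler's integral in place of Hankel's.
\end{proof}

\section{Lattice Fermion Proofs}\label{sec:fermproofs}

We pass from $\gamma_R$ to $\gamma_{R+1}$ by attaching two tails and then pushing the path across one plaquette at a time. Definition \eqref{eq:JW} makes sense for any closed path that starts at a dual vertex, provided that each visit to a primal vertex carries its own spin. We follow $f$ continuously along the path. With $\omega=e^{i\pi/4}$, the steps $\rightarrow,\uparrow,\leftarrow,\downarrow$ always carry the factors $e^{i\theta/2}=1,\omega,\omega^2,\omega^3$. Throughout, $f$ and $F$ are as in Proposition \ref{prop:intertwine}.

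\subsection{Attaching Tails}

With $L=2R$, the path $\gamma_R$ is the word ${\rightarrow}^L{\uparrow}^L{\leftarrow}^L{\downarrow}^L$. Consider the path
\[
\tilde\gamma=({\rightarrow}{\uparrow})\ {\rightarrow}^L{\uparrow}^L\ ({\rightarrow}{\uparrow})({\downarrow}{\leftarrow})\ {\leftarrow}^L{\downarrow}^L\ ({\downarrow}{\leftarrow})
\]
started at $u_0-1-i$, the lower left corner of $Q_{R+1}$. Each pair in parentheses passes through a new spin. Call these spins $\sigma_x,\sigma_y,\sigma_{y'},\sigma_{x'}$, in order. Thus $x,x'$ are two visits to one vertex, and so are $y,y'$. Let $\tilde\chi(f)$ be the operator \eqref{eq:JW} for $\tilde\gamma$, and put
\[
\iota^sF=\mathbf 1[\sigma_x=s\sigma_{x'}]\ \mathbf 1[\sigma_y=\sigma_{y'}]\ F.
\]

\begin{lem}\label{lem:tails}
We have $\tilde\chi(f)\,\iota^sF=\iota^{-s}\chi_R(f)F$.
\end{lem}

\begin{proof}
The operator attached to a step of $\gamma_R$ acquires the extra factor $X_x$ or $X_xX_yX_{y'}$. Both factors turn $\iota^s$ into $\iota^{-s}$. So these steps give the right side, and it remains to show that the eight new steps contribute zero.

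Let $f_1,f_2$ be the values of $f$ on the steps $\rightarrow,\uparrow$ through $y$. Apart from a common factor that flips the earlier spins, the four steps through $y$ and $y'$ contribute
\[
f_1\,(\sigma_y-\sigma_{y'}X_yX_{y'})+i\omega f_2\,(\sigma_y+\sigma_{y'})X_y.
\]
Both terms annihilate $\mathbf 1[\sigma_y=\sigma_{y'}]$.

The four steps through $x$ and $x'$ give the same expression, except that the last two steps carry two more factors. One is the monodromy $s\epsilon$ of $f$. The other is the flip of all spins between $x$ and $x'$, which multiplies $\iota^sF$ by $\epsilon$. So these steps contribute
\[
f_1\,(\sigma_x-s\sigma_{x'}X_xX_{x'})+i\omega f_2\,(\sigma_x+s\sigma_{x'})X_x,
\]
where $f_1,f_2$ are now the values on the first two steps. This annihilates $\mathbf 1[\sigma_x=s\sigma_{x'}]$.
\end{proof}

\subsection{Crossing a Plaquette}

A \emph{move} replaces two consecutive steps $c_j,c_{j+1}$ equal to ${\uparrow}{\rightarrow}$ by ${\rightarrow}{\uparrow}$, or two equal to ${\downarrow}{\leftarrow}$ by ${\leftarrow}{\downarrow}$. It pushes the path outward across one plaquette. Let $K$ be the operator that multiplies by the weight $1+t\sigma\sigma'$ of this plaquette and sums over the spin, if any, that leaves the path.

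\begin{lem}\label{lem:move}
Let $\chi(f)$ and $\chi'(f)$ be the operators \eqref{eq:JW} before and after a move across a plaquette where $f$ is holomorphic. Then $K\chi(f)=\chi'(f)K$.
\end{lem}

\begin{proof}
Let $E=i\chi_{j+1}\chi_j$. If $j=2k$, the middle vertex is dual, $E=\sigma_k\sigma_{k+1}$, and $K=1+tE$. If $j=2k-1$, the middle vertex is primal, $E=X_k$, and
\[
K=(1+t)+(1-t)X_k=(1+t)(1+tE).
\]
So it suffices to treat $1+tE$. The operator $E$ has square $1$. It anticommutes with $\chi_j$ and $\chi_{j+1}$, and commutes with the other $\chi_\ell$. Since $1+tE=(\sqrt2+E)(1-tE)$, for $Y=a\chi_j+b\chi_{j+1}$ we get
\[
(1+tE)Y=Y'(1+tE),\qquad
Y'=(\sqrt2+E)Y=(\sqrt2\,a-ib)\chi_j+(\sqrt2\,b+ia)\chi_{j+1}.
\]
Consider the move ${\uparrow}{\rightarrow}$ to ${\rightarrow}{\uparrow}$. The old steps are the left and top sides of the plaquette, so by \eqref{eq:affine} their coefficients are $a=\omega(A-B)$ and $b=A+iB$. Then
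\[
\sqrt2\,a-ib=A-iB,\qquad\sqrt2\,b+ia=\omega(A+B).
\]
These are the coefficients of the new steps, along the bottom and right sides. For the other move, replace $B$ by $-B$ and multiply all coefficients by $\omega^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:intertwine}]
The first half of $\tilde\gamma$ consists of steps $\rightarrow,\uparrow$, and the second half of steps $\leftarrow,\downarrow$. Sorting each half by moves turns $\tilde\gamma$ into $\gamma_{R+1}$. This crosses each plaquette between $\gamma_R$ and $\gamma_{R+1}$ exactly once. Let $\Phi$ be the product of the corresponding operators $K$.

The spins $\sigma_x,\sigma_y$ stay on the path, while $\sigma_{x'}$, $\sigma_{y'}$ and the spins of $\gamma_R$ are summed out. The spin $\sigma_{x'}$ enters the weight of only one plaquette, the lower left one. This is also the only plaquette between the two contours whose primal edge crosses the ray. So the constraint $\sigma_{x'}=s\sigma_x$ gives it the correct coupling $st$, and $T_R^s=\Phi\,\iota^s$. By Lemmas \ref{lem:move} and \ref{lem:tails},
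\[
\chi_{R+1}(f)\,\Phi\,\iota^sF=\Phi\,\tilde\chi(f)\,\iota^sF=\Phi\,\iota^{-s}\chi_R(f)F.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Comparison with the Original Construction}\label{sec:compare}

Nothing in this section is used above. It explains, more briefly, how our operators match those of \cite{HKV} (arXiv version). Our coordinate is $1+i$ times theirs. This multiplies $\sL_n$ by $(1+i)^n$, which is an automorphism of the Virasoro algebra. We ignore constant prefactors in $J$ and $\psi$, since the mode relations determine them up to sign.

\subsection{Currents and Fermions}

The contours of \cite{HKV} join midpoints of sides of plaquettes. A step from $c$ to $c'$ around a vertex $z$ contributes $f(z)(c'-c)$ times the value of the field on the plaquette. Take the contour that passes through the midpoints of the steps of $\gamma_R$ and goes around each vertex on the outside. For the current, whose value on an edge $xy$ is $i(\varphi(y)-\varphi(x))/(y-x)$, this gives \eqref{eq:current}.

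For two fermions on nested squares, our two factors $\mu$ multiply to the disorder line that joins them along the contours and the ray. The two square roots multiply to its winding factor. This is the corner fermion pair of \cite{HKV}, whose medial fermion is the mean over the four sides of a plaquette. The identity $e^{-2\beta\sigma\sigma'}=\sqrt2-\sigma\sigma'$ shows that these four fermions have the form \eqref{eq:affine}. Their mean $A$ therefore satisfies $A(c'-c)=\psi(c)(z-c)+\psi(c')(c'-z)$. Summing along the contour gives \eqref{eq:fermmode}, modulo null fields.

\subsection{Monomials}

Only the values on $\Z+i\Z$ far from the origin enter the modes. Let $\partial^2$ be the second difference quotient in the direction $1+i$. It multiplies $e_\lambda$ by $4\lambda^2/(1-\lambda^4)$. Hence $\partial^2z^{[p]}=p(p-1)z^{[p-2]}$, as in \cite{HKV}.

For $p=0,1,2$, both families equal $z^p$. For integers $p\ge3$, both vanish on $\|z\|\le1$, and the recursion determines them.

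For negative integers, \cite{HKV} uses derivatives of the Cauchy kernel. By Kenyon's formula \cite{Ken} these are given by \eqref{eq:ray}, with $n=n_p$ for odd $p$ and $n=n_p+1$ for even $p$. We chose $n_p$ throughout so that Proposition \ref{prop:mono}(4) holds; \cite{ABK} also modifies the original convention. Our proof covers the original choice too, since it still satisfies $4n<p$ and the hypotheses of Lemma \ref{lem:residue}.

For half-integers, $\partial^2$ is injective on holomorphic functions of monodromy $-1$, so it suffices to compare $p=\frac12$ and $p=\frac32$. The difference $g$ of the two monomials is holomorphic at every plaquette, has the rotation symmetry of $z^p$, vanishes at $0$, and is $o(|z|^p)$. For $\re\lambda>0$ put
\[
G(\lambda)=\lambda^{p+1}\int_0^{+\infty}g\,e_{-\lambda}\,\dd z
=\frac{\lambda^{p+1}}{1-\lambda^2}\sum_{a\ge1}g(a)\Big(\frac{1-\lambda}{1+\lambda}\Big)^a.
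\]
By \eqref{eq:affine} the integrand is closed. Turning the path to the imaginary axis gives $G(\lambda)=G(i\lambda)$ for $-\frac\pi2<\arg\lambda<0$. So $G$ extends to a holomorphic function of $\lambda^4\in\C\setminus\{0\}$. It is $o(1)$ at $0$ and $o(|\lambda|^{2p})$ at infinity, so it is zero. Then $g$ vanishes on the axes, and by \eqref{eq:CR} everywhere.

We record one discrepancy. Section 5.3 of \cite{HKV} states that $z^{[3/2]}$ vanishes at the neighbors of the origin, whereas \eqref{eq:M} gives $1^{[3/2]}=\Gamma(\frac52)/\sqrt2$. By the uniqueness just shown, that statement is not compatible with the other properties of $z^{[3/2]}$. Our proof does not need it.

\end{document}
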